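\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ultra-small-world transition in the growth of conceptual networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conceptual network of a language has been proposed to grow by a local rule: a new word is linked to a random word, to some neighbors of that word, and to a few distant words. We determine how the average shortest path $L$ of the resulting network depends on the number $N$ of words, when each neighbor is linked with probability $p<1/2$. We prove that $L$ is of order $\ln N$ for $p<p_c$ and of order $\ln\ln N$ for $p>p_c$, where $p_c\approx 0.255$ solves an explicit equation. The transition occurs at the connectivity exponent $\gamma\approx 4.90$, rather than at the value $\gamma=3$ known for preferential attachment and for uncorrelated networks. At the exponent $3.5$ measured for English, the rule thus produces a clustered {\it ultra-small} world, although the connectivity has finite variance.
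\end{abstract}
\maketitle

The words of a language form a sparse network once words of similar meaning are joined by links. The length of the paths in this network matters for cognitive science, since it bounds the number of associations needed to pass from one concept to another. Motter, de Moura, Lai, and Dasgupta \cite{MMLD} built the network from an English thesaurus. They found a clustering coefficient $C=0.53$, an average shortest path $L=3.16$, and a connectivity distribution $P(k)\sim k^{-\gamma}$ with $\gamma\approx3.5$. They classified it as a small world \cite{WS}, with $L$ growing logarithmically in the number $N$ of nodes. They also suggested heuristically how it may grow: a new node picks one node at random, tends to link to the neighbors of that node, and makes some long range connections. They did not derive $L$ from this rule.

Much has since been learned about shortest paths in scale-free networks. In uncorrelated networks $L$ is of order $\ln N$ for $\gamma>3$, whereas for $2<\gamma<3$ the network is {\it ultra-small}, with $L$ of order $\ln\ln N$ \cite{CL,CH,HHM}. Typical distances under preferential attachment \cite{BA} obey the same dichotomy \cite{DHH,DMM,HZ}. Exceptions can be designed \cite{Holme}, but the standard models predict logarithmic distances at $\gamma=3.5$. Growth by copying the neighbors of a node has also been studied, for semantic networks \cite{ST} and, with additional random links, for protein networks \cite{SPSK,KKKR}. Its connectivity exponent is known \cite{KKKR,LKBR}, and Dey {\it et al.} \cite{DMMT} recently proved the algebraic tail and the local limit in the absence of long range links. For distances, there are logarithmic upper bounds for models of this kind \cite{Mehrabian}, and a master-equation calculation that gives $L\sim\ln N$ in the absence of long range links \cite{SBK}. We know of no earlier determination of the order of $L$ when copying and long range links act together.

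In this paper, we determine that order for the growth rule of Ref.~\cite{MMLD}. We show that the network is ultra-small for all $2<\gamma<\gamma_c\approx4.90$, and for no larger exponent. The threshold is exact and does not depend on how frequent the long range links are.

We make the rule precise as follows. Fix $0<p<1/2$ and an integer $s\ge1$, and start from one node. When there are $n$ nodes, draw nodes $j_0,j_1,\dots,j_s$ independently and uniformly. Draw also an independent integer $S\in\{0,\dots,s\}$ from a fixed distribution with $\sigma\equiv\Pr(S\ge1)>0$. The new node $x$ is linked (1) to its {\it parent} $j_0$, (2) to each neighbor of $j_0$ independently with probability $p$, and (3) to $j_1,\dots,j_S$. Repeated links are merged. The probability $\Pi_v$ that a node $v$ with $k_v$ links acquires a new one satisfies
\begin{equation}\label{eq:Pi}
pk_v/n\le\Pi_v\le(pk_v+1+s)/n .
\end{equation}
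To leading order $n\Pi_v=pk_v+1+\E S$, which is the mixture of preferential and random attachment postulated in Ref.~\cite{MMLD}. The condition $p<1/2$ keeps the network sparse. We write $d(u,v)$ for the distance between two nodes, $L$ for its average over distinct pairs, and $C$ for the average of the local clustering coefficient, taken to be zero at nodes with one link.

Both exponents of the problem come from the convex function $\phi(a)=ap+p^a$. Since $\phi(1)=2p<1$, there is a unique $\gamma>2$ with
\begin{equation}\label{eq:gamma}
\phi(\gamma-1)=1,
\end{equation}
and for $a\ge1$ we have $\phi(a)<1$ exactly when $a<\gamma-1$. This is the exponent of Refs.~\cite{KKKR,LKBR,DMMT}. The second exponent is
\begin{equation}\label{eq:beta}
\beta=\min_a\phi(a)=r(1-\ln r),\qquad r=\frac{p}{\ln(1/p)} ,
\end{equation}
where the minimum is attained at the point $q$ with $p^q=r$. (The quantity $2\beta$ also appears in a variance bound of Ref.~\cite{DMMT}.) The exponent $\beta$ increases with $p$, from $0$ at $p=0$ to $2/e$ at $p=1/e$ and beyond. We define $p_c<1/e$ by $\beta=1/2$, that is,
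\begin{equation}\label{eq:pc}
\frac{p_c}{\ln(1/p_c)}\left[1+\ln\frac{\ln(1/p_c)}{p_c}\right]=\frac12 .
\end{equation}
This gives $p_c\approx0.255$, and Eq.~(\ref{eq:gamma}) then gives $\gamma_c\approx4.90$. Below, ``whp'' means with probability tending to one as $N\to\infty$. The letters $c$ and $K$ denote positive constants that may change from line to line.

{\it Theorem. (a) If $p<p_c$, then almost surely
\[
0<\liminf_{N\to\infty}\frac{L}{\ln N}\le\limsup_{N\to\infty}\frac{L}{\ln N}\le 2e .
\]
(b) If $p=p_c$, then whp $c\ln N/\ln\ln N\le L\le K\ln N$.

(c) If $p_c<p<1/2$, then whp $c\ln\ln N\le L\le K\ln\ln N$.

(d) In all three cases $\liminf_N C>0$ almost surely, and for $a\ge1$ the moment $\E\sum_vk_v^a/N$ remains bounded if and only if $a<\gamma-1$.}

Table~\ref{tab} compares this with preferential attachment. The exponent $\gamma=3.5$ corresponds to $p\approx0.367$, well inside the range where the two disagree.

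\begin{table}
\caption{Order of the distances under the local growth rule, and under preferential attachment with the same exponent \cite{DHH,DMM,HZ}. The boundary values are $p_c$ and $\sqrt2-1$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $\gamma$ & Local growth & Preferential attachment\\
\hline
$0<p<0.255$ & $\gamma>4.90$ & $\ln N$ & $\ln N$\\
\hline
$0.255<p<0.414$ & $3<\gamma<4.90$ & $\ln\ln N$ & $\ln N$\\
\hline
$0.414<p<0.5$ & $2<\gamma<3$ & $\ln\ln N$ & $\ln\ln N$\\
\hline
\end{tabular}
\end{center}
\end{table}

We first prove the upper bounds on $L$. The parent links form a random recursive tree, whose height divided by $\ln N$ tends to $e$ almost surely \cite{Pittel}. All distances are therefore at most $[2e+o(1)]\ln N$, which gives the upper bounds in (a) and (b), as in Ref.~\cite{Mehrabian}.

For (c) we let every node become a parent at rate one in continuous time $t$. This does not change the sequence of networks. The number of nodes $N(t)$ is a Yule process, so $e^{-t}N(t)$ has a finite positive limit almost surely. The {\it family} founded by a node at time $t_0$ consists of that node and its descendants through births after $t_0$. Its {\it internal} links are the parent links created in it after $t_0$ and, recursively, the copies of internal links. Families founded at the same time are disjoint. With their internal links, they are independent copies of the model with $S\equiv0$, and they are independent of the past.

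The idea is that an old node stays close to far more nodes than its own neighbors. Along a line of descent, the number of inherited neighbors grows at rate $p$ and is multiplied by $p$ at each generation. A line with fewer than $r$ generations per unit time therefore never runs out of them. Such lines lead to about $e^{\beta t}$ nodes, which together act as one hub.

{\it Lemma 1. Let $S\equiv0$ and $0<b<\beta$. There are constants $\ell$ and $c_0>0$ such that, for all large $t$, with probability at least $c_0$ there are at least $e^{bt}$ nodes within distance $\ell$ of the first node $o$ at time $t$.}

To prove this, recall that the mean number of nodes $J$ generations below $o$ at time $h$ is $h^J/J!$. For $J=\lceil rh\rceil-1$, Stirling's formula gives $h^{-1}\ln(h^J/J!)\to\beta$ as $h\to\infty$. We can thus fix $h$ such that $J\ge1$ and
\begin{equation}\label{eq:mu}
\mu\equiv h^J/J!>e^{bh},\qquad \nu\equiv e^{ph}p^J>1 ,
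\end{equation}
the second inequality being equivalent to $J<rh$. Fix $\epsilon\in(0,1)$ with $\mu^{1-\epsilon}>e^{bh}$, and put $t_i=\epsilon t+ih$ for $0\le i\le I\equiv\lfloor(1-\epsilon)t/h\rfloor$. The node $o$ gains links at rate $1+pk_o$. With probability tending to one, it has at least $X_*\equiv e^{p\epsilon t/2}$ neighbors at time $t_0$, and we assume that it does.

Select $o$ at time $t_0$. If $v$ is selected at $t_i$, select at $t_{i+1}$ those members of the family founded by $v$ at $t_i$ that lie exactly $J$ generations below $v$. The numbers of selected nodes form a Galton--Watson process with mean $\mu>1$ and finite variance. By the second moment inequality, at least $\mu^I/2$ nodes are selected at $t_I$ with probability bounded away from zero.

Now condition on the network at $t_0$ and on the genealogy and birth times of the family founded by $o$ at $t_0$. Fix a node $y$ selected at $t_I$. Let $y(u)$ be the youngest node present at time $u$ among $y$ and its ancestors. Then $y(t_0)=o$, and $y(u)$ changes exactly $J$ times in each interval $(t_i,t_{i+1}]$. Let $X(u)$ count the neighbors of $y(u)$ in the families founded at $t_0$ by the neighbors of $o$.

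Births in those families are unaffected by the conditioning. Between changes of $y(u)$, each counted node produces another at rate $p$. At a change, each is kept independently with probability $p$. Hence $X(t_{i+1})$ is a sum of $X(t_i)$ independent variables with mean $\nu$ and second moment at most $2e^{2ph}$. By Chebyshev's inequality, $X(t_{i+1})<X(t_i)$ has conditional probability at most $K/X(t_i)$. Consequently $X(t_i)\ge X_*$ for all $i\le I$, except with probability at most $KI/X_*\to0$.

Group the $I$ intervals into stretches of $\lfloor p\epsilon t/[4J\ln(1/p)]\rfloor$ consecutive intervals, the last possibly shorter. The number of stretches is bounded by a constant, which we call $\ell/2$. Each node counted at the start of a stretch is kept until its end with probability at least $e^{-p\epsilon t/4}$, independently of the others. If there are at least $X_*$ such nodes, one of them is kept except with probability at most $\exp(-e^{p\epsilon t/4})$. That node is a common neighbor of the two values of $y(u)$ at the ends of the stretch.

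It follows that $d(o,y)\le\ell$ with conditional probability $1-o(1)$, uniformly in $y$ and in the conditioning. By Markov's inequality, at least half of the nodes selected at $t_I$ are within distance $\ell$ of $o$, with conditional probability $1-o(1)$. Since $\mu^I/4\ge e^{bt}$ for large $t$, Lemma 1 follows.

For $p>p_c$ we join these collective hubs by long range links. We follow the layering argument used for single hubs under preferential attachment \cite{DHH,DMM}. Fix $b\in(1/2,\beta)$ and $\theta\in(1/(2b),1)$, and put $\Lambda=\ln N$ and $T=\Lambda-2\ln\Lambda$. Whp
\begin{equation}\label{eq:Yule}
e^t/\Lambda\le N(t)\le\Lambda e^t\quad\text{for all }t\ge0,
\end{equation}
and in particular $N\Lambda^{-3}\le N(T)\le N/2$. Define the ages
\begin{equation}
\alpha_1=\frac{8\ln\Lambda}{b-1/2},\qquad
\alpha_{i+1}=\min\left\{\frac{\alpha_i}{2(1-b)},\,\theta T\right\}.
\end{equation}
Since $2(1-b)<1$, they reach $\theta T$ at an index $i_*=O(\ln\Lambda)$.

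For each family founded at time $T-\alpha_i$, consider the members that are within $\ell$ internal links of the founder at time $T$. Call this set an {\it $i$-ball} if it has at least $e^{b\alpha_i}$ nodes, and let $U_i$ be the union of the $i$-balls. There are at least $e^{(1-\theta)T}/\Lambda$ independent families at each level. By Lemma 1 and Chebyshev's inequality, whp at least a fraction $c_0/2$ of them yield an $i$-ball, for every $i\le i_*$. Thus
\begin{equation}\label{eq:U}
|U_i|\ge (c_0/2)\,N\Lambda^{-3}e^{-(1-b)\alpha_i}.
\end{equation}

Suppose that $V$ and $V'$ are sets of nodes determined by the history up to $T$, with $|V||V'|\ge N\Lambda^2$. Each of the last $\lceil N/3\rceil$ nodes has $j_0\in V$, $j_1\in V'$, and $S\ge1$ with conditional probability at least $\sigma|V||V'|/N^2$. Therefore $d(V,V')\le2$ in the network of $N$ nodes, except with probability at most $e^{-\sigma\Lambda^2/3}$. This bound allows us to treat $O(N^2)$ pairs of sets at once.

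By Eq.~(\ref{eq:U}), the size of an $i$-ball times $|U_{i+1}|$ is at least
\begin{equation}\label{eq:product}
(c_0/2)\,N\Lambda^{-3}e^{(b-1/2)\alpha_i}\ge(c_0/2)\,N\Lambda^5 .
\end{equation}
The sizes of two $i_*$-balls have product at least $e^{2b\theta T}\ge N\Lambda^2$. So whp every $i$-ball with $i<i_*$ is within distance two of an $(i+1)$-ball, and any two $i_*$-balls are within distance two. Since each ball has diameter at most $2\ell$, all nodes of $U_1$ are within $O(\ln\Lambda)$ of each other.

It remains to connect the other nodes to $U_1$. Let $n_0=N(T-\alpha_1)$, so that $N/n_0\le\Lambda^K$. Given $n_0$, the number of parent links from the $y$th node, $y>n_0$, back to one of the first $n_0$ nodes is distributed as $1+\sum_{n_0<i<y}\xi_i$. Here the $\xi_i$ are independent Bernoulli variables with means $1/i$. For $y\le N$, the exponential of this number has mean at most $e(N/n_0)^{e-1}$. For a suitable $J_*=O(\ln\Lambda)$, the number thus exceeds $J_*$ with probability at most $\Lambda^{-10}$. Call a node {\it shallow} if it is within $J_*$ generations of the first $n_0$ nodes. Whp at most $N\Lambda^{-9}$ of the first $N$ nodes are not shallow.

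Call a family founded at $T-\alpha_1$ {\it large} if it has at least $e^{\alpha_1/2}$ shallow members at time $T$. The number of these members times $|U_1|$ also obeys the bound (\ref{eq:product}) with $i=1$. Hence whp every shallow node of every large family is within $2J_*+2$ of $U_1$.

At time $T$, the remaining families contain at most $n_0e^{\alpha_1/2}+N\Lambda^{-9}\le2N\Lambda^{-9}$ nodes, where we used $e^{\alpha_1/2}\ge\Lambda^8$. This is a fraction at most $2\Lambda^{-6}$ of $N(T)$. By symmetry, a later node is equally likely to descend from each node present at $T$. Whp these families thus contain at most $N\Lambda^{-5}$ of the first $N$ nodes. We conclude that all but $2N\Lambda^{-5}$ nodes are within $O(\ln\Lambda)$ of each other. The exceptional pairs contribute $O(\Lambda^{-4})$ to $L$, since all distances are $O(\Lambda)$. This proves the upper bound in (c).

Next we consider the connectivity, returning to discrete time. Write $\E_n$ for the expectation given the history up to $n\ge2$ nodes, and $\Delta$ for the change caused by the next node. For $a\ge1$, give each node the weight $w_v=k_v^a$ and put $M_a=\sum_vw_v$. Let $\delta_v$ be $\Delta w_v$, increased by the weight of the new node if $v=j_0$. Then $\Delta M_a=\sum_v\delta_v$.

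We have $ak^{a-1}\le(k+1)^a-k^a\le ak^{a-1}+Kk^{a-2}$. If the parent has $k$ links, the new node has between $1+Y$ and $1+s+Y$ links, with $Y$ binomial of parameters $k$ and $p$. Its mean weight therefore lies between $1+(pk)^a$ and $(pk+K\sqrt k)^a$. With Eq.~(\ref{eq:Pi}), and $Kk^{a-1/2}\le\epsilon k^a+K_\epsilon$, this gives
\begin{equation}\label{eq:delta}
\phi(a)w_v+1\le n\,\E_n\delta_v\le[\phi(a)+\epsilon]\,w_v+K_\epsilon
\end{equation}
for every $0<\epsilon\le1$, where $K_\epsilon$ is a constant times $\epsilon^{1-2a}$. We also have the deterministic bounds
\begin{equation}\label{eq:det}
\delta_v\le Kw_v,\qquad \sum_v\delta_v\le Kk_{\max}^a ,
\end{equation}
where $k_{\max}$ is the largest number of links at a node.

Sum Eq.~(\ref{eq:delta}) over $v$. If $\phi(a)<1$, we choose $\epsilon<1-\phi(a)$, and induction gives $\E M_a\le Kn$. If $\phi(a)\ge1$, then $\E M_a/n$ increases by at least $1/(n+1)$ at each step, and diverges. This proves the statement on moments in (d). To obtain almost sure bounds we use the following fact.

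{\it Lemma 2. Let $X_n\ge0$ be adapted and nondecreasing, with $X_2\le K_0$, and let $\tau$ be a stopping time. Suppose that for $n<\tau$
\[
\E_n\Delta X\le\lambda X_n/n+K_0,\qquad \Delta X\le K_0n^{1-\eta},
\]
where $0\le\lambda<1$ and $0<\eta\le1$. Then the probability that $X_n>Bn$ for some $n\le\tau$ tends to zero as $B\to\infty$, at a rate depending only on $\lambda$, $\eta$, and $K_0$.}

Indeed, put $Y_n=X_n/n$, $y_0=K_0/(1-\lambda)$, and $Z_n=1+(Y_n-y_0)_+^2$. Then $\Delta Y=(\Delta X-Y_n)/(n+1)$. For $n<\tau$, we have $\E_n\Delta Y\le0$ whenever $Y_n\ge y_0$, and
\[
\E_n(\Delta Y)^2\le\frac{K_0n^{1-\eta}(Y_n+K_0)+Y_n^2}{n^2}\le Kn^{-1-\eta}Z_n .
\]
Since $\Delta Z\le2(Y_n-y_0)_+\Delta Y+(\Delta Y)^2$, we get $\E_nZ_{n+1}\le(1+Kn^{-1-\eta})Z_n$. The product of these factors converges, so the maximal inequality for nonnegative supermartingales proves Lemma 2.

As a consequence, for each $1\le a<\gamma-1$ there is $\kappa_a<1$ such that almost surely
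\begin{equation}\label{eq:as}
k_{\max}^a=O(n^{\kappa_a}),\qquad M_a=O(n).
\end{equation}
To see this, take $a<a'<\gamma-1$ and $a/a'<\kappa_a<1$. Since $k_{\max}^{a'}\le M_{a'}$, the probability that $k_{\max}^a>B2^{i\kappa_a}$ at $n=2^{i+1}$ is at most $K2^i(B2^{i\kappa_a})^{-a'/a}$. This is summable in $i$, and $k_{\max}$ is nondecreasing, which gives the first bound. The second follows from Eqs.~(\ref{eq:delta}) and (\ref{eq:det}) and Lemma 2, with $\tau$ the first $n$ at which $k_{\max}^a>B'n^{\kappa_a}$, on letting $B'\to\infty$.

Equation (\ref{eq:as}) settles the clustering. Each new node copies at least one link with conditional probability at least $p$. Almost surely, at least $[p-o(1)]N$ nodes therefore belong to triangles. Such a node has local clustering at least $2/k_v^2$. By convexity, $C\ge[2p^3-o(1)]/\bar k^2$, where $\bar k=M_1/N$ is bounded. This completes the proof of (d).

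It also gives the lower bound in (c). Fix $1<a<\gamma-1$ and put $Q=2^aM_a/N\ge1$, which is almost surely bounded. Let $f_i$ be the fraction of nodes within distance $i$ of a given node. By H\"older's inequality,
\[
f_{i+1}\le\frac1N\sum_{v\ \text{within}\ i}2k_v\le Q^{1/a}f_i^{1-1/a},
\]
so that $f_i\le QN^{-(1-1/a)^i}$. For $i\le\ln\ln N/[2\ln(a/(a-1))]$, this is at most $Qe^{-\sqrt{\ln N}}\to0$, whichever node we start from. Hence $L\ge c\ln\ln N$, and (c) is proved.

We now show that no arrangement of shortcuts can make the network ultra-small when $p\le p_c$. Counting paths is inefficient here, because copying creates many parallel paths with the same ends. We count pairs of nodes instead, discounted by their distance. Since $p<1/e$, the minimizer $q$ in Eq.~(\ref{eq:beta}) exceeds one. From now on the weights are $w_v=k_v^q$, so Eq.~(\ref{eq:delta}) holds with $\phi(q)=\beta$. Note that $\phi(2q)<2\beta\le1$, that is, $2q<\gamma-1$. For $0<z\le1$ define
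\begin{equation}
g(u,v)=z^{d(u,v)},\qquad R_u=\sum_vg(u,v)w_v,\qquad \Phi=\sum_uw_uR_u .
\end{equation}
No constant $K$ below depends on $z$. The process $\Phi$ is nondecreasing in $n$, and $\bar R\equiv\sum_uR_u/n\le\Phi/n$. By Jensen's inequality, the network of $N$ nodes satisfies
\begin{equation}\label{eq:Jensen}
z^L\le\frac{\Phi_N}{N(N-1)} .
\end{equation}

Every node $v\ne u$ has a neighbor $y$ that is one step closer to $u$, and $y$ serves at most $k_y\le w_y$ such nodes. Thus
\begin{equation}\label{eq:key}
\sum_vg(u,v)\le1+zR_u .
\end{equation}
This inequality lets a small $z$ suppress the possibly large constant $K_\epsilon$ of Eq.~(\ref{eq:delta}).

Let primes refer to the network after the new node $x$ is added. Put $x^*=j_0$, and $u^*=u$ for old nodes. Then
\begin{equation}\label{eq:step}
g'(u,v)\le g(u^*,v^*)+z\sum_{i\ne i'}g(u^*,j_i)\,g(j_{i'},v^*),
\end{equation}
where $i$ and $i'$ run from $0$ to $s$. To check this, take a shortest path from $u$ to $v$, which visits $x$ at most once. If it uses no link of type (3) at $x$, replacing $x$ by $j_0$ gives a walk from $u^*$ to $v^*$ that is no longer. Otherwise, since links of types (1) and (2) end within one step of $j_0$, its length is at least $d(u^*,j_i)+1+d(j_{i'},v^*)$ for some $i\ne i'$.

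Put $A=\sum_v\delta_v$ and $D_u=\sum_vg(u,v)\delta_v\le A$. Multiply Eq.~(\ref{eq:step}) by the new weights, sum, and use $\delta_v\le Kw_v$ in the last term. We obtain
\begin{align}
R'_u&\le R_{u^*}+D_{u^*}+H_{u^*},\qquad H_u\equiv Kz\sum_{i\ne i'}g(u,j_i)R_{j_{i'}},\label{eq:R}\\
\Delta\Phi&\le2\sum_v\delta_vR_v+A^2+Kz\sum_{i\ne i'}R_{j_i}R_{j_{i'}} .\label{eq:dPhi}
\end{align}

We average the three terms of Eq.~(\ref{eq:dPhi}) in turn. For the first we use Eq.~(\ref{eq:delta}) and $\sum_vR_v\le M_q+z\Phi$, which follows from Eq.~(\ref{eq:key}). For the second, $A\le K(\sum_ik_{j_i}^q+\sum_{y\sim j_0}k_y^{q-1})$, where $y\sim j$ denotes a neighbor of $j$. Moreover,
\[
\sum_j\Big(\sum_{y\sim j}k_y^{q-1}\Big)^2\le\sum_j\sum_{y\sim j}k_jk_y^{2q-2}
\le\sum_j\sum_{y\sim j}\big(k_j^{2q-1}+k_y^{2q-1}\big)=2M_{2q},
\]
so $\E_nA^2\le KM_{2q}/n$. The third has mean at most $Kz\bar R^2$, because the $j_i$ are independent. Enlarging $K_\epsilon$ by a constant factor, we find
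\begin{equation}\label{eq:drift}
\E_n\Delta\Phi\le\left[2\beta+2\epsilon+K_\epsilon z+Kz\frac{\Phi}{n}\right]\frac{\Phi}{n}+K_\epsilon\frac{M_{2q}}{n}.
\end{equation}
This has the form of the equation for the mean cluster size in a randomly grown graph \cite{CHKNS}. It suggests that $\Phi/n$ stays bounded if $2\beta<1$ and $z$ is small. The quadratic term requires a stopping argument.

Take first $p=p_c$, where $2\beta=1$. Choose $\epsilon=1/\Lambda$ and $z=\Lambda^{-2q-2}$, so that $K_\epsilon z\le\epsilon$ for large $N$. Let $Y_n=\Phi/n$, and let $\tau$ be the first $n$ with $zY_n>\epsilon$. For $n<\tau$, Eq.~(\ref{eq:drift}) gives
\[
\E_nY_{n+1}\le(1+K\epsilon/n)Y_n+K_\epsilon M_{2q}/n^2 .
\]
Since $\E M_{2q}\le Kn$, it follows that $\E Y_{\min(N,\tau)}\le KK_\epsilon\Lambda\le K\Lambda^{2q}$. By Markov's inequality, $\Pr(\tau\le N)\le K\Lambda^{2q}z/\epsilon=K/\Lambda$. Thus whp $\Phi_N\le N\Lambda^{2q+1}$, and Eq.~(\ref{eq:Jensen}) yields the lower bound in (b).

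For $p<p_c$ we need $z$ independent of $N$. We apply Lemma 2, which requires a bound on the largest $R_u$. By Eq.~(\ref{eq:as}) with $a=2q$, there is $\kappa_0<1/2$ such that $k_{\max}^q=O(n^{\kappa_0})$ almost surely. Fix $\kappa$ with $\max(\beta,\kappa_0)<\kappa<1/2$, and $\epsilon>0$ with $(1+\epsilon)(\beta+\epsilon)<\kappa$. Fix an integer $m$ so large that
\begin{equation}\label{eq:m}
m(1+\epsilon)(\beta+\epsilon)+4\le m\kappa,\qquad m\kappa_0+2<m\kappa .
\end{equation}
The constants $K$ may now depend on these choices.

Let $\Theta=\sum_uR_u^m$. For an old node $u$, Eqs.~(\ref{eq:delta}) and (\ref{eq:key}), together with $R_u\ge1$, give
\[
\E_nD_u\le\frac{(\beta+\epsilon+Kz)R_u+K}{n},\qquad
\E_nH_u\le\frac{Kz\bar RR_u}{n},\qquad
\E_nH_u^m\le\frac{KzR_u\Theta}{n^2}.
\]
We insert these bounds and $D_u\le Kk_{\max}^q$ into Eq.~(\ref{eq:R}). We use the elementary inequalities $(y+h)^m\le y^m+(1+\epsilon)my^{m-1}h+Kh^m$ and $Ky^{m-1}\le y^m+K'$, for $y,h\ge0$. For the new node, Eq.~(\ref{eq:R}) gives $R'_x\le R_{j_0}+A+Kz\sum_iR_{j_i}$, whence $\E_n(R'_x)^m\le(2+Kz)\Theta/n+Kk_{\max}^{qm}$. Summing over all nodes, we get
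\begin{equation}\label{eq:Theta}
\E_n\Delta\Theta\le\left[m(1+\epsilon)(\beta+\epsilon)+3+Kz\Big(1+\frac{\Phi}{n}\Big)\right]\frac{\Theta}{n}+Knk_{\max}^{qm}.
\end{equation}
Choose $\zeta\in(0,1)$ so small that $z(1+\Phi/n)\le\zeta$ makes the bracket in Eq.~(\ref{eq:drift}) at most $2\kappa$, and the bracket in Eq.~(\ref{eq:Theta}) at most $m\kappa$. Let $\tau_1$ be the first $n$ at which $z(1+\Phi/n)>\zeta$.

Given $\omega>0$, we choose three constants in turn, none depending on $z$. First, let $\tau_0$ be the first $n$ at which $k_{\max}^q>B_0n^{\kappa_0}$ or $M_{2q}>B_0n$. By Eq.~(\ref{eq:as}), we can choose $B_0$ so that $\Pr(\tau_0<\infty)\le\omega$.

Second, for $n<\min(\tau_0,\tau_1)$, Eq.~(\ref{eq:Theta}) shows that $\Theta/n^{m\kappa}$ has mean increment at most $KB_0^mn^{1+m\kappa_0-m\kappa}$. This is summable by Eq.~(\ref{eq:m}). Let $\tau_2$ be the first $n$ at which $\max_uR_u>B_1n^\kappa$. By the maximal inequality, we can choose $B_1$ so that, with probability at least $1-\omega$, $\tau_2$ is infinite or exceeds $\min(\tau_0,\tau_1)$.

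Third, let $\tau=\min(\tau_0,\tau_1,\tau_2)$. For $n<\tau$ we have $\E_n\Delta\Phi\le2\kappa\Phi/n+KB_0$. Since $A\le Kk_{\max}^q\le K\max_uR_u$, Eq.~(\ref{eq:dPhi}) also gives $\Delta\Phi\le KB_1^2n^{2\kappa}$. As $2\kappa<1$, Lemma 2 provides $B_2$ such that $\Phi\le B_2n$ for all $n\le\tau$, with probability at least $1-\omega$.

Now set $z=\zeta/(1+B_2)$. Outside the three exceptional events, a finite $\tau$ could only equal $\tau_1$. This is impossible, since then $z(1+\Phi/n)\le\zeta$ at $n=\tau$. With probability at least $1-3\omega$, we therefore have $\Phi_N\le B_2N$ for all $N$, and Eq.~(\ref{eq:Jensen}) gives $\liminf L/\ln N\ge1/\ln(1/z)>0$. Since $\omega$ is arbitrary, (a) follows, and the proof of the theorem is complete.

The theorem concerns the order of $L$ as $N\to\infty$. It gives neither the leading constants nor the values of $L$ and $C$ for a dictionary of a given size, and at $p=p_c$ our two bounds differ by a factor $\ln\ln N$. It also relies on neighbors being copied independently. We have not treated the version of the rule in which every new node makes the same number of links.

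We end with the implication for associative memory. Short paths in a scale-free network are usually credited to a few highly connected nodes. For $3<\gamma<\gamma_c$, Eq.~(\ref{eq:as}) shows that no node has as many as $N^{1/2}$ links, the scale that single hubs reach at the transition under preferential attachment. By Lemma 1, however, copying creates groups of bounded diameter with far more than $N^{1/2}$ members. In a language, these would be sets of words derived from one old concept and held together by shared associations. To the extent that a vocabulary grows in this way, the number of associations separating two concepts grows far more slowly with its size than the connectivity distribution would suggest.

\end{document}
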